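\documentclass[aps,prd]{revtex4}
\usepackage{amsmath}

\begin{document}

\title{Entropy of quantum-corrected Kerr-Newman black holes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We calculate in closed form the correction to the entropy of the
Kerr-Newman black hole induced by the DeWitt-Schwinger action of heavy
scalar, spinor and vector fields. The angular momentum and the charge are
arbitrary, and so are the ten couplings of the six-derivative action. For
each field the correction splits into a term localized at the poles of the
horizon, proportional to the signed number of polarization states, and a
term which is positive whenever the hole is charged. In the extremal limit
the spinor field always lowers the mass, whereas the bosonic fields always
lower the entropy of a rotating hole. The remaining shifts change sign
exactly once. For the slowly rotating extremal hole we also obtain the
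scalar contribution, through order $J^{2}$, for an arbitrary mass of the
field.
\end{abstract}
\maketitle

\section{\label{intro}Introduction}

Most of what is known about the back reaction of quantized fields on black
holes rests on spherical symmetry. Heavy fields offer the best chance of
removing this restriction. When their Compton length is small compared with
the radius of the hole, the one-loop effective action is local, and its
leading term, of order $m^{-2}$, is a known combination of ten curvature
invariants~\cite{Avramidi}.

For static and spherically symmetric holes the resulting entropy was
constructed by Matyjasek~\cite{Matyjasek} with the aid of Wald's
formula~\cite{Wald}. He evaluated it for the Reissner-Nordstr\"om geometry
and found that in the extremal limit the correction cancels, leaving
$\mathcal{S}=\pi Q^{2}$. The Schwarzschild case had been treated in
Ref.~\cite{Zaslavskii}, and its back reaction has since been carried to
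order $m^{-4}$~\cite{Tryniecki}.

Less has been achieved for rotating holes. The stress-energy tensor is
available in the Kerr~\cite{Frolov} and Kerr-Newman~\cite{Belokogne}
spacetimes, but in the latter the semiclassical equations have not been
solved. Reall and Santos~\cite{Reall} showed that the corrected metric is not
needed for the thermodynamics, and obtained the six- and eight-derivative
corrections for the Kerr black hole (see also~\cite{CanoDavid}). The
four-derivative corrections for the Kerr-Newman black hole were calculated
by Cheung, Liu and Remmen~\cite{Cheung}. Charged rotating extremal horizons
have been studied for one special cubic Lagrangian~\cite{CanoPerenig}, and
the method of Ref.~\cite{Reall} has been pushed to the next order for neutral
holes in five dimensions~\cite{Laporte}. To our knowledge none of these
works gives the entropy induced by the massive fields when both the charge
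and the rotation are present. That is the case in which all the independent
six-derivative terms contribute.

In this paper we shall solve this problem. We adopt the Euclidean method of
Refs.~\cite{Reall,Cheung}. What is new is the reduction of the action on the
Kerr-Newman background, its integration in closed form,
Eq.~(\ref{main}), and the determination of the signs. We shall see that the
cancellation found in Ref.~\cite{Matyjasek} survives neither rotation nor
the next order in $m^{-2}$. The latter conclusion follows from a second,
spectral calculation, which is not restricted to large $m$ and provides an
independent test of the first.

\section{\label{action}Effective action}

We use the signature $(-,+,+,+)$, the curvature conventions of
Ref.~\cite{Matyjasek}, and units $G=\hbar=1$. The quantized fields are
neutral. As in Ref.~\cite{Matyjasek}, the renormalized cosmological constant
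and the quadratic couplings are set to zero, so that
\begin{equation}
S=\int d^{4}x\,g^{1/2}\left[\frac{R-F_{ab}F^{ab}}{16\pi}+L_{q}\right],
\qquad
L_{q}=\frac{1}{192\pi^{2}m^{2}}\sum_{i=1}^{10}\alpha_{i}I_{i}.
\label{S}
\end{equation}
Four of the invariants, $I_{1}=R\,\nabla^{2}R$, $I_{3}=R^{3}$,
$I_{4}=RR_{ab}R^{ab}$ and $I_{5}=RR_{abcd}R^{abcd}$, vanish on the
solutions of the Einstein-Maxwell equations. The others are
\begin{align}
I_{2}&=R_{ab}\nabla^{2}R^{ab}, &
I_{6}&=R^{a}_{b}R^{b}_{c}R^{c}_{a}, &
I_{7}&=R^{ab}R^{cd}R_{acbd},\notag\\
I_{8}&=R_{ab}R^{a}{}_{cde}R^{bcde}, &
I_{9}&=R_{ab}{}^{cd}R_{cd}{}^{ef}R_{ef}{}^{ab}, &
I_{10}&=R^{c}{}_{a}{}^{d}{}_{b}R^{a}{}_{e}{}^{b}{}_{f}R^{e}{}_{c}{}^{f}{}_{d}.
\end{align}
The cubic Euler density is identically zero in four dimensions. For $R=0$
this gives
\begin{equation}
I_{10}=\tfrac12 I_{9}+2I_{6}+3I_{7}-3I_{8}.
\label{euler}
\end{equation}

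It will turn out that the couplings enter only through
\begin{equation}
A=1260\,(2\alpha_{9}+\alpha_{10}),\qquad
B=420\,(-2\alpha_{2}+\alpha_{7}+2\alpha_{8}+6\alpha_{9}),\qquad
C=1680\,\alpha_{2}.
\label{ABC}
\end{equation}
It is also convenient to introduce
\begin{equation}
b_{1}=A+7B+C,\qquad b_{2}=\tfrac17A+B+C.
\end{equation}
Their values are collected in Table~\ref{tab}. The spinor entries are those
tabulated in Ref.~\cite{Matyjasek} and refer to a Dirac field. For a
Majorana field, or in the normalization of Ref.~\cite{Belokogne}, they should
be halved. Observe that $A$ is the number of polarization states, counted
negatively for fermions (cf.~\cite{Goon}), and that $b_{1}$ and $b_{2}$ are
positive for all three spins.

\begin{table}[h]
\caption{The relevant couplings~\cite{Avramidi,Matyjasek} and their
combinations.}
\label{tab}
\begin{ruledtabular}
\begin{tabular}{ccccccccccc}
$s$ & $\alpha_{2}$ & $\alpha_{7}$ & $\alpha_{8}$ & $\alpha_{9}$ &
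$\alpha_{10}$ & $A$ & $B$ & $C$ & $b_{1}$ & $b_{2}$\\ \hline
$0$ & $1/140$ & $2/315$ & $1/1260$ & $17/7560$ & $-1/270$ &
$1$ & $3$ & $12$ & $34$ & $106/7$\\
$1/2$ & $1/14$ & $47/630$ & $19/630$ & $29/3780$ & $-1/54$ &
$-4$ & $16$ & $120$ & $228$ & $948/7$\\
$1$ & $9/28$ & $-19/105$ & $61/140$ & $-67/2520$ & $1/18$ &
$3$ & $-47$ & $540$ & $214$ & $3454/7$
\end{tabular}
\end{ruledtabular}
\end{table}

We work to first order in $L_{q}$ and make the usual assumption that the
corrected nonextremal hole is a regular perturbation of the classical one.
Effects which depend on the quantum state, such as superradiance, are not
described by the action (\ref{S}). Loops of the massless fields give separate
contributions and are not included.

\section{\label{KN}The Kerr-Newman black hole}

The zeroth-order line element is
\begin{equation}
ds^{2}=-\frac{\Delta}{\rho^{2}}\left(dt-a\sin^{2}\theta\,d\varphi\right)^{2}
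+\frac{\sin^{2}\theta}{\rho^{2}}\left[(r^{2}+a^{2})d\varphi-a\,dt\right]^{2}
+\rho^{2}\left(\frac{dr^{2}}{\Delta}+d\theta^{2}\right),
\end{equation}
where $\Delta=r^{2}-2Mr+a^{2}+Q^{2}$, $\rho^{2}=r^{2}+a^{2}\cos^{2}\theta$
and $a=J/M\geq0$. The surface gravity and the angular velocity of the event
horizon, $r=r_{+}$, are
\begin{equation}
\kappa=2\pi T=\frac{r_{+}-M}{r_{+}^{2}+a^{2}},\qquad
\Omega=\frac{a}{r_{+}^{2}+a^{2}}.
\end{equation}
Put $c=\cos\theta$, $p=ac$ and $z=r+ip=\rho e^{i\psi}$. The curvature is
described by the two standard Newman-Penrose scalars
\begin{equation}
w=-\Psi_{2}=\frac{1}{z^{3}}\left(M-\frac{Q^{2}}{\bar z}\right),\qquad
\Phi=2\Phi_{11}=\frac{Q^{2}}{\rho^{4}}.
\end{equation}
In the principal basis of self-dual and anti-self-dual bivectors the Riemann
tensor is a $6\times6$ matrix $\mathcal{R}$. Its diagonal blocks are
$\mathrm{diag}(2w,-w,-w)$ and the complex conjugate, and its off-diagonal
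blocks are $\mathrm{diag}(-\Phi,0,0)$. In the associated orthonormal frame
the Ricci tensor has eigenvalues $\lambda_{a}=(-\Phi,-\Phi,\Phi,\Phi)$. The
sectional curvatures are $K_{01}=w+\bar w-\Phi$ and $K_{23}=w+\bar w+\Phi$,
the other four being $-(w+\bar w)/2$. Consequently $I_{6}=0$ and
\begin{align}
I_{7}&=\sum_{a\neq b}\lambda_{a}\lambda_{b}K_{ab}=8\Phi^{2}(w+\bar w),\qquad
I_{8}=4\Phi\left(K_{23}^{2}-K_{01}^{2}\right)=16\Phi^{2}(w+\bar w),\notag\\
I_{9}&=8\,\mathrm{tr}\,\mathcal{R}^{3}=48(w^{3}+\bar w^{3})+48\Phi^{2}(w+\bar w),
\qquad I_{10}=24(w^{3}+\bar w^{3}),
\end{align}
where the last equality follows from Eq.~(\ref{euler}).

To calculate $I_{2}$, recall that
$R_{ab}\propto\mathcal{F}_{ac}\bar{\mathcal{F}}_{b}{}^{c}$, where
$\mathcal{F}$ is the self-dual part of the Maxwell field. The scalar product
of two tensors of this form factorizes into the scalar products of their
self-dual and anti-self-dual factors. Hence
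\begin{equation}
\frac{I_{2}}{R_{ab}R^{ab}}=
\frac{\mathcal{F}\cdot\nabla^{2}\mathcal{F}}{\mathcal{F}^{2}}
+\frac{\bar{\mathcal{F}}\cdot\nabla^{2}\bar{\mathcal{F}}}{\bar{\mathcal{F}}^{2}}
+\frac12\nabla\ln\mathcal{F}^{2}\cdot\nabla\ln\bar{\mathcal{F}}^{2}.
\end{equation}
For $R=0$ the Maxwell equations imply
$\nabla^{2}\mathcal{F}_{ab}=-C_{abcd}\mathcal{F}^{cd}=-4w\mathcal{F}_{ab}$.
Since $\mathcal{F}^{2}\propto z^{-4}$ and $R_{ab}R^{ab}=4\Phi^{2}$, one has
\begin{equation}
I_{2}=-16\Phi^{2}(w+\bar w)+32\Phi^{2}\,\nabla\ln z\cdot\nabla\ln\bar z.
\end{equation}
Collecting the terms we obtain
\begin{equation}
L_{q}=\frac{\mathcal{L}}{10080\pi^{2}m^{2}},\qquad
\mathcal{L}=A(w^{3}+\bar w^{3})+B\Phi^{2}(w+\bar w)
+C\Phi^{2}\,\nabla\ln z\cdot\nabla\ln\bar z.
\label{L}
\end{equation}

Two identities will be essential. To derive the first, note that
$\partial_{z}^{2}-\partial_{\bar z}^{2}=-i\partial_{r}\partial_{p}$, and
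apply this operator to
$\rho^{2}z^{2}w^{3}=z^{-6}\bar z\,(M-Q^{2}/\bar z)^{3}$. The second
derivative of $\bar z(M-Q^{2}/\bar z)^{3}$ is
$6Q^{4}(M-Q^{2}/\bar z)/\bar z^{3}$, and therefore
\begin{equation}
\rho^{2}\left(42w^{3}-6\Phi^{2}w\right)
=-i\,\partial_{r}\partial_{p}\left(\rho^{2}z^{2}w^{3}\right).
\label{id1}
\end{equation}

For the second, recall that on functions of $r$ and $p$
\begin{equation}
\rho^{2}\nabla^{2}=\partial_{r}\Delta\partial_{r}
+\partial_{p}(a^{2}-p^{2})\partial_{p}.
\label{box}
\end{equation}
Direct substitution gives $\nabla^{2}z^{-1}=-2wz^{-1}$. As
$\Phi^{2}=Q^{4}z^{-4}\bar z^{-4}$, the Leibniz rule yields
\begin{equation}
\Phi^{-2}\nabla^{2}\Phi^{2}=12(\nabla\ln z)^{2}+12(\nabla\ln\bar z)^{2}
+32\,\nabla\ln z\cdot\nabla\ln\bar z-8(w+\bar w).
\end{equation}
Inserting $\ln z=\ln\rho+i\psi$, we find
\begin{equation}
\Phi^{2}(w+\bar w)=7X_{1}+X_{2}-\tfrac18\nabla^{2}\Phi^{2},\qquad
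\Phi^{2}\,\nabla\ln z\cdot\nabla\ln\bar z=X_{1}+X_{2},
\label{id2}
\end{equation}
where
\begin{equation}
X_{1}=\Phi^{2}(\nabla\ln\rho)^{2}
=Q^{4}\frac{r^{2}\Delta+p^{2}(a^{2}-p^{2})}{\rho^{14}},\qquad
X_{2}=\Phi^{2}(\nabla\psi)^{2}
=Q^{4}\frac{p^{2}\Delta+r^{2}(a^{2}-p^{2})}{\rho^{14}}.
\label{X}
\end{equation}
Both functions are nonnegative outside the horizon.

\section{\label{entropy}Entropy of the quantum-corrected black hole}

\subsection{\label{euclid}Euclidean action}

At fixed temperature, angular velocity and electric potential the classical
Euclidean action is stationary. The first-order change of the Gibbs potential
is therefore given by the additional term evaluated on the uncorrected
solution~\cite{Reall,Cheung}. The entropy derived from this potential is the
Wald entropy~\cite{Iyer}. With the notation
\begin{equation}
\langle f\rangle=\int_{r_{+}}^{\infty}dr\int_{-1}^{1}dc\,\rho^{2}f,
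\end{equation}
one has
\begin{equation}
\delta G=-2\pi\langle L_{q}\rangle=-\frac{\langle\mathcal{L}\rangle}{5040\pi m^{2}}.
\label{dG}
\end{equation}
The first law and its Legendre transforms then give
\begin{equation}
\delta G=(\delta F)_{T,J,Q}=(\delta M)_{\mathcal{S},J,Q}
=-T(\delta\mathcal{S})_{M,J,Q},
\label{legendre}
\end{equation}
where $F=M-T\mathcal{S}$.

We need three integrals. Two of them,
\begin{equation}
V=\langle\Phi^{2}(w+\bar w)\rangle,\qquad
W=\langle\Phi^{2}\,\nabla\ln z\cdot\nabla\ln\bar z\rangle,
\end{equation}
are calculated in the Appendix. In terms of
\begin{equation}
u=a/r_{+},\qquad q=Q^{2}/r_{+}^{2},\qquad\sigma=1+u^{2},
\end{equation}
they read
\begin{align}
V&=\frac{q^{2}}{140\,r_{+}^{3}}
\left[\frac{11(\sigma+q)}{\sigma^{4}}+8(3\sigma-4q)P-56\,qZ\right],\label{V}\\
W&=\frac{q^{2}}{28\,r_{+}^{3}}
\left[\frac{\sigma+q}{\sigma^{4}}+(6u^{2}-q)P-(6u^{2}+7q)Z\right],\label{W}
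\end{align}
where
\begin{align}
P&=\frac{35}{128}\left(\frac{\arctan u}{u}+\frac1\sigma\right)
+\frac{35}{192\sigma^{2}}+\frac{7}{48\sigma^{3}}+\frac{1}{8\sigma^{4}},\label{P}\\
Z&=\frac{35}{128u^{8}}\left(\frac{\arctan u}{u}-\frac1\sigma\right)
-\frac{35}{192u^{6}\sigma^{2}}-\frac{7}{48u^{4}\sigma^{3}}-\frac{1}{8u^{2}\sigma^{4}}.
\label{Z}
\end{align}
Both functions are regular at $u=0$, where $P=1$ and $Z=1/9$.

The third integral follows from Eq.~(\ref{id1}). Integrated over $r>r_{+}$,
$|p|<a$, its right-hand side receives contributions only from the corners
$r=r_{+}$, $p=\pm a$, that is, from the poles of the horizon. At
$z=r_{+}+ia$ the condition $\Delta=0$ gives
$M\bar z-Q^{2}=z(r_{+}-M-ia)$. Thus $zw=\kappa-i\Omega$ and
$\rho^{2}z^{2}w^{3}=\bar z(\kappa-i\Omega)^{3}$ there. The values at the
other pole are the complex conjugates. It follows that
\begin{equation}
\langle w^{3}+\bar w^{3}\rangle=U+\frac{V}{7},\qquad
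U=\frac{2}{21a}\,\mathrm{Im}\left[(r_{+}+ia)(\kappa+i\Omega)^{3}\right].
\label{U}
\end{equation}

Combining Eqs.~(\ref{L}), (\ref{dG}), (\ref{legendre}) and (\ref{U}) we
arrive at our main result. The entropy of the quantum-corrected black hole of
total mass $M$, angular momentum $J$ and charge $Q$ is
\begin{equation}
\mathcal{S}=\pi(r_{+}^{2}+a^{2})
+\frac{1}{2520\,m^{2}\kappa}\left[A\,U+\left(B+\frac{A}{7}\right)V+C\,W\right],
\label{main}
\end{equation}
where $r_{+}$, $a$, $\kappa$ and $\Omega$ are the classical functions of $M$,
$J$ and $Q$. The formula holds for arbitrary $\alpha_{i}$. The square
bracket equals $\langle\mathcal{L}\rangle$, and for the scalar, spinor and
vector fields it is, respectively,
\begin{equation}
U+\tfrac{22}{7}V+12W,\qquad -4U+\tfrac{108}{7}V+120W,\qquad
3U-\tfrac{326}{7}V+540W.
\end{equation}
The corrected temperature and potentials follow by differentiation. Note
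that the curvature coupling $\xi$ of the scalar field does not appear.

The sign of the correction is best read off from another representation. By
Eq.~(\ref{box}), $\langle\nabla^{2}\Phi^{2}\rangle=0$, because $\Delta$
vanishes on the horizon and $a^{2}-p^{2}$ on the axis. Hence
Eq.~(\ref{id2}) gives
\begin{equation}
\langle\mathcal{L}\rangle=A\,U+b_{1}\langle X_{1}\rangle+b_{2}\langle X_{2}\rangle.
\label{positive}
\end{equation}
For each of the three fields the sum of the last two terms is strictly
positive when $Q\neq0$. Now consider a collection of such fields with
$\sum A/m^{2}=0$, for example mass-degenerate multiplets with equal numbers
of bosonic and fermionic states. It leaves the Kerr entropy unchanged, but
\emph{it increases the entropy of every charged Kerr-Newman black hole}, and
by Eq.~(\ref{legendre}) it lowers the extremal mass.

For a single field one needs the sign of $U$. For $a=0$ it is positive at all
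$T>0$. For $a>0$ it is the sign of $\sin(\chi+3\vartheta)$, where
$\tan\chi=u$ and $\tan\vartheta=\Omega/\kappa=2u/(1-u^{2}-q)$. Since
$0<2\chi\leq\vartheta\leq\pi/2$, we have $U>0$ for $\vartheta<2\pi/7$ and
$U<0$ for $\vartheta\geq\pi/3$. Thus, whatever the charge, the bosonic fields
increase the entropy if $\Omega<\kappa\tan(2\pi/7)$, and the spinor field
does so if $\Omega\geq\sqrt3\,\kappa$.

\subsection{\label{limits}Static and uncharged limits}

For $a=0$ one has $r_{+}^{3}U=(1-q)^{2}(7-q)/84$ and
$r_{+}^{3}V=7r_{+}^{3}W=q^{2}(9-7q)/36$, so that
\begin{equation}
252\,r_{+}^{3}\langle\mathcal{L}\rangle=
\begin{cases}
21-45q+333q^{2}-241q^{3}, & s=0,\\
-84+180q+1944q^{2}-1584q^{3}, & s=1/2,\\
63-135q+2007q^{2}-1507q^{3}, & s=1.
\end{cases}
\label{static}
\end{equation}
In Ref.~\cite{Matyjasek} the solution is parametrized by the exact horizon
radius. The quantity to be compared with Eq.~(\ref{dG}) is then
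$\delta M-T\delta\mathcal{S}$, with both shifts taken at fixed $r_{+}$ and
$Q$. We read $\delta M$ from the $1/r$ terms of the metrics listed there,
taking their overall factor to be $1/(\pi m^{2})$, and restore the powers of
$r_{+}$ in $\delta\mathcal{S}$ by dimensions. For the vector field, for
instance,
\begin{equation}
\delta M=\frac{-3465+22185q-21537q^{2}+2389q^{3}}{1270080\pi m^{2}r_{+}^{3}},
\qquad
\delta\mathcal{S}=-\frac{27-148q+7q^{2}}{2520\,m^{2}r_{+}^{2}},
\end{equation}
and with $T=(1-q)/(4\pi r_{+})$ one recovers the last line of
Eq.~(\ref{static}). The scalar case agrees in the same way, the terms
containing $\xi$ cancelling between $\delta M$ and $T\delta\mathcal{S}$. The
explicit spinor formulas of Ref.~\cite{Matyjasek} reproduce one half of the
second line, and so correspond to the Majorana normalization.

For $Q=0$ only $U$ survives, and $r_{+}/a=(\kappa+\sqrt{\kappa^{2}+\Omega^{2}})/\Omega$.
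Equation~(\ref{dG}) then reduces, for all values of the spin, to Eq.~(3.5a)
of Ref.~\cite{Reall} with $\eta_{e}L^{4}=A/(30240\pi m^{2})$.

\subsection{\label{extremal}The $r_{+}=r_{-}$ limit}

At fixed mass the correction in Eq.~(\ref{main}) grows as $1/\kappa$, which
merely signals that the extremal mass is shifted. The free energy
$F(T,J,Q)$ remains smooth, and we define the extremal quantities as its
$T\rightarrow0$ limits. This makes no claim about the regularity of the
corrected degenerate horizon, which is a delicate matter~\cite{Horowitz}.
Below, $M$ is the classical extremal mass,
$2M^{2}=Q^{2}+(Q^{4}+4J^{2})^{1/2}$. Then $r_{+}=M$, $u=J/M^{2}$ and
$q=1-v$, where $v=u^{2}\in[0,1]$.

The shift of the extremal mass is given by Eq.~(\ref{dG}) with
$U=-2v/(21\sigma^{3}M^{3})$:
\begin{equation}
\delta M_{\rm ext}=\frac{1}{5040\pi m^{2}}
\left[\frac{2Av}{21\sigma^{3}M^{3}}-\left(B+\frac A7\right)V-CW\right].
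\label{Mext}
\end{equation}
By Eq.~(\ref{positive}), \emph{the spinor field lowers the extremal mass for
every ratio $J/Q^{2}$}.

For the bosonic fields we shall show that $\delta M_{\rm ext}$ changes sign
exactly once. Setting $M=1$ and using Eq.~(\ref{X}), one has
\begin{equation}
\frac{\sigma^{3}}{v}\langle\mathcal{L}\rangle=-\frac{2A}{21}
+\sigma^{3}q^{2}\int_{1}^{\infty}\!dr\int_{-1}^{1}\!dc\,
\frac{b_{1}\left[r^{2}(r-1)^{2}/v+vc^{2}(1-c^{2})\right]
+b_{2}\left[c^{2}(r-1)^{2}+r^{2}(1-c^{2})\right]}{(r^{2}+vc^{2})^{6}}.
\label{mono}
\end{equation}
For $v\leq1/2$, keep only the term $b_{2}r^{2}(1-c^{2})$ and use
$r^{2}+vc^{2}\leq\sigma r^{2}$. The second term of Eq.~(\ref{mono}) is then
at least $4b_{2}q^{2}/(27\sigma^{3})\geq8b_{2}/729$, which exceeds $2A/21$
for both fields. For $v\geq1/2$ the functions $\sigma^{3}q^{2}v^{j}$,
$j=-1,0,1$, are decreasing, since their logarithmic derivatives do not exceed
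$(1+v-6v^{2})/(v\sigma q)\leq0$. The right-hand side of Eq.~(\ref{mono})
therefore decreases strictly to the value $-2A/21$ at $v=1$, which proves the
assertion. The mass is lowered for slow rotation and raised close to the Kerr
limit. Evaluation of Eq.~(\ref{Mext}) places the transition at
$Q^{2}/M^{2}\approx0.09$ for the scalar and at $Q^{2}/M^{2}\approx0.03$ for
the vector field.

Let us turn to the entropy, $\delta\mathcal{S}_{\rm ext}=-\partial_{T}\delta F$.
Differentiating $\Delta(r_{+})=0$ at fixed $J$ and $Q$, one finds that at
extremality $dM/dr_{+}=0$ and $dr_{+}/d\kappa=M^{2}+a^{2}$. To first order in
$T$ only the lower limit of the integral (\ref{dG}) varies, and so
\begin{equation}
\delta\mathcal{S}_{\rm ext}=-4\pi^{2}(M^{2}+a^{2})
\int_{-1}^{1}dc\,\rho^{2}L_{q}\big|_{r=M}.
\label{horizon}
\end{equation}
This holds for any local correction to the Lagrangian. In the present case it
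is simplest to differentiate Eq.~(\ref{positive}), using
$d\Omega/d\kappa=-2M\Omega$ in Eq.~(\ref{U}). The result is
\begin{equation}
\mathcal{S}_{\rm ext}=\pi\sqrt{Q^{4}+4J^{2}}
-\frac{\sigma}{2520\,m^{2}M^{2}}\left(AH_{0}+b_{1}H_{1}+b_{2}H_{2}\right),
\label{Sext}
\end{equation}
where
\begin{align}
H_{0}&=\frac{4v(2v-1)}{21\sigma^{4}},\notag\\
H_{1}&=q^{2}v^{2}\int_{-1}^{1}\frac{c^{2}(1-c^{2})\,dc}{(1+vc^{2})^{6}}
=\frac{q^{2}}{35}\left[\frac{3}{\sigma^{4}}+(7v-3)P\right],\notag\\
H_{2}&=q^{2}v\int_{-1}^{1}\frac{(1-c^{2})\,dc}{(1+vc^{2})^{6}}
=\frac{q^{2}}{5}\left[\frac{1}{\sigma^{4}}+(9v-1)P\right].
\end{align}
The integrals have been reduced with the recurrence (\ref{rec}).

Here the roles of the bosons and the fermions are reversed. For $v\geq1/2$
all three $H_{i}$ are nonnegative and do not vanish simultaneously. For
$0<v\leq1/2$ we have $H_{2}\geq4vq^{2}/(3\sigma^{6})$ and $1-2v\leq q^{2}$,
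whence $|H_{0}|\leq\sigma^{2}H_{2}/7\leq9H_{2}/28$. As $b_{2}>9A/28$,
\emph{the scalar and vector fields lower the extremal entropy whenever
$J\neq0$}.

The spinor field does the same for $0<v\leq1/2$, where $AH_{0}\geq0$. For
$v>1/2$ both $\sigma^{4}q^{2}$ and $v/(2v-1)$ are decreasing, so that
$(b_{1}H_{1}+b_{2}H_{2})/H_{0}$ falls monotonically from infinity to zero.
The spinor correction thus changes sign exactly once.

At $v=1$, Eqs.~(\ref{Mext}) and (\ref{Sext}) agree with the six-derivative
terms of Eqs.~(1.5a) and (1.5b) of Ref.~\cite{Reall}. For slow rotation
\begin{equation}
\delta\mathcal{S}_{\rm ext}=-\frac{(B+C)\,J^{2}}{1890\,m^{2}Q^{6}}+O(J^{4}),
\label{slow}
\end{equation}
with $B+C=15$, $136$ and $493$ for $s=0$, $1/2$ and $1$. The cancellation
found in Ref.~\cite{Matyjasek} is recovered at $J=0$.

\subsection{\label{beyond}Beyond the large mass limit}

The right-hand side of Eq.~(\ref{horizon}) depends only on the near-horizon
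geometry~\cite{Bardeen}. Its Euclidean form, in units $M=1$, is
\begin{equation}
ds^{2}=\rho^{2}\left(ds_{H}^{2}+d\theta^{2}\right)
+\frac{\sigma^{2}\sin^{2}\theta}{\rho^{2}}\left(d\varphi+i\gamma\mathcal{A}\right)^{2},
\qquad\rho^{2}=1+vc^{2},\qquad\gamma=\frac{2u}{\sigma},
\label{nh}
\end{equation}
where $ds_{H}^{2}$ is the metric of the unit hyperbolic plane and
$d\mathcal{A}$ is its area form. Let $h(\tau)/(4\pi\tau^{2})$ be the trace of
the scalar heat kernel $e^{\tau\nabla^{2}}$ per unit area of this plane. Then
$h\sim\sum h_{n}\tau^{n}$, with
$h_{n}=\frac{\sigma}{2}\int dc\,\rho^{2}[a_{n}]$. The full DeWitt-Schwinger
Lagrangian is $(32\pi^{2})^{-1}\sum_{n\geq3}(n-3)!\,[a_{n}]\,m^{4-2n}$.
Inserted in Eq.~(\ref{horizon}), it gives the asymptotic expansion of
\begin{equation}
\delta\mathcal{S}_{\rm ext}=-\frac14\int_{0}^{\infty}\frac{d\tau}{\tau^{3}}\,
e^{-m^{2}M^{2}\tau}\left[h(\tau)-h_{0}-h_{1}\tau-h_{2}\tau^{2}\right].
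\label{qef}
\end{equation}
For finite $m$ this integral is the one-loop entropy in Sen's
prescription~\cite{Sen}, which we adopt. The function $h$ is known for
$J=0$~\cite{Banerjee,Cottrell}, and $h_{2}$ is known for all
$J$~\cite{Bhattacharyya}. We shall calculate $h(\tau)$ through order $J^{2}$.

On the modes $e^{ij\varphi}$ the Laplacian of the metric (\ref{nh}) is
\begin{equation}
-\nabla^{2}=\frac{1}{1+vc^{2}}\left[-D^{2}+\mathbf{L}^{2}-2vj^{2}+O(v^{2})\right].
\label{lap}
\end{equation}
Here $\mathbf{L}^{2}$ is the squared angular momentum on the unit sphere, and
$D$ is the covariant derivative on the hyperbolic plane in a uniform magnetic
field $\nu=i\gamma j$. At this order the trace is linear in $\gamma^{2}$, so
it may be calculated for real $\nu$ and then continued. For $|\nu|<1/2$ the
diagonal of $e^{\tau D^{2}}$ is~\cite{Comtet}
\begin{equation}
K(\tau,\nu)=\frac{e^{-\tau(1/4+\nu^{2})}}{2\pi}\int_{0}^{\infty}d\lambda\,
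\lambda\,e^{-\tau\lambda^{2}}\,\mathrm{Re}\tanh\pi(\lambda+i\nu).
\end{equation}
Define
\begin{equation}
k(\tau)=\tau\sum_{l=0}^{\infty}(2l+1)e^{-\tau(l+1/2)^{2}},\qquad
\tilde k(\tau)=2\tau\int_{0}^{\infty}d\lambda\,\lambda\tanh(\pi\lambda)\,e^{-\tau\lambda^{2}}.
\end{equation}
Expanding $K=K_{0}+\nu^{2}K_{2}+O(\nu^{4})$ and integrating twice by parts,
one gets
\begin{equation}
K_{0}=\frac{e^{-\tau/4}}{4\pi\tau}\,\tilde k,\qquad
K_{2}=\frac{e^{-\tau/4}}{4\pi\tau}\,2\tau^{2}\tilde k'.
\end{equation}

The remaining perturbation in Eq.~(\ref{lap}) is
$-v[2j^{2}+c^{2}(-D^{2}+\mathbf{L}^{2})]$, and only its diagonal elements
enter the trace at first order. Averaged over a multiplet,
$j^{2}\rightarrow l(l+1)/3$ and $c^{2}\rightarrow1/3$. Since
$\nu^{2}=-4vj^{2}+O(v^{2})$, we have
\begin{equation}
\frac{h}{4\pi\tau^{2}}=\sum_{l}(2l+1)\left\{
\left(1-\frac v3\tau\partial_{\tau}\right)\left[K_{0}e^{-\tau l(l+1)}\right]
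+\frac v3\,l(l+1)e^{-\tau l(l+1)}\left(2\tau K_{0}-4K_{2}\right)\right\}+O(v^{2}).
\end{equation}
The sums are $e^{\tau/4}k/\tau$ and minus its derivative, and finally
\begin{equation}
h=k\tilde k+\frac v3\left[(2-\tau\partial_{\tau})(k\tilde k)
+2\left(k-\frac{\tau k}{4}-\tau k'\right)\left(\tilde k-4\tau\tilde k'\right)\right]+O(v^{2}).
\label{h}
\end{equation}
Equations~(\ref{qef}) and (\ref{h}) give the entropy through order $J^{2}$
for any $m>0$.

They also generate the whole large mass expansion. In terms of the Bernoulli
polynomials $\mathrm{B}_{n}$,
\begin{equation}
k\sim\sum_{n}\mathrm{B}_{2n}(\tfrac12)\frac{(-\tau)^{n}}{n!}
=1+\frac{\tau}{12}+\frac{7\tau^{2}}{480}+\frac{31\tau^{3}}{8064}
+\frac{127\tau^{4}}{92160}+\dots,
\end{equation}
and $\tilde k$ has the same expansion with $\tau\rightarrow-\tau$. Hence
\begin{equation}
h\sim1+\frac{4v}{3}+\left(\frac1{45}-\frac{2v}{15}\right)\tau^{2}
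+\frac{2v}{63}\,\tau^{3}+\left(\frac{11}{4725}-\frac{358\,v}{14175}\right)\tau^{4}+\dots
\end{equation}
and, up to terms of order $v^{2}$,
\begin{equation}
\delta\mathcal{S}_{\rm ext}=-\frac{v}{126\,m^{2}M^{2}}
-\left(\frac{11}{18900}-\frac{179\,v}{28350}\right)\frac{1}{m^{4}M^{4}}+O(m^{-6}).
\end{equation}
The first term coincides with Eq.~(\ref{slow}) for $B+C=15$. It has been
obtained here without any use of the invariants $I_{i}$ or of
Table~\ref{tab}, and it tests the terms that require both charge and
rotation.

The second term shows that even at $J=0$ the relation
$\mathcal{S}=\pi Q^{2}$ fails at one loop. The reason for its validity at
order $m^{-2}$ is now clear. On a product of two surfaces of constant
curvature the traced coefficient $[a_{n}]$ is, for any spin, a symmetric
homogeneous polynomial of degree $n$ in the two curvatures. For the extremal
Reissner-Nordstr\"om throat these are opposite, so all odd orders vanish.

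\section{Final remarks}

Equation~(\ref{main}) contains the Reissner-Nordstr\"om result of
Ref.~\cite{Matyjasek} and the six-derivative Kerr result of Ref.~\cite{Reall}
as two edges of its parameter space. It cannot be inferred from them, since
$V$ and $W$ vanish for $Q=0$ and are proportional to each other for $a=0$. Up
to total derivatives the ten invariants span the parity-even metric
Lagrangians with six derivatives, so the formula applies to all such theories
coupled minimally to the Maxwell field. As $L_{q}$ depends on the metric
alone, a magnetic charge is included by replacing $Q^{2}$ with the sum of the
squared charges.

Beyond order $m^{-2}$ our results are restricted to the scalar field and to
slowly rotating extremal holes. A generic Kerr-Newman black hole would
require the coefficient $[a_{4}]$, and this calculation remains to be done.

\appendix*
\section{}

Here we derive Eqs.~(\ref{V}) and (\ref{W}). Set $r_{+}=1$, so that $a=u$,
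$Q^{2}=q$ and $2M=\sigma+q$, and define
\begin{equation}
Y_{jk}=\int_{1}^{\infty}dr\int_{-1}^{1}dc\,z^{-j}\bar z^{-k}.
\end{equation}
These integrals are real and symmetric, as is seen from $c\rightarrow-c$. We
have
$\rho^{2}\,\nabla z\cdot\nabla\bar z=\Delta+a^{2}-p^{2}
=\frac12(z^{2}+\bar z^{2})-M(z+\bar z)+2u^{2}+q$, and therefore
\begin{equation}
V=q^{2}\left[(\sigma+q)Y_{63}-2qY_{64}\right],\qquad
W=q^{2}\left[Y_{53}-(\sigma+q)Y_{54}+(2u^{2}+q)Y_{55}\right].
\label{VW}
\end{equation}

Let
\begin{equation}
P_{k}=\int_{0}^{1}\frac{dx}{(1+u^{2}x^{2})^{k}},\qquad
Z_{k}=\int_{1}^{\infty}\frac{dr}{(r^{2}+u^{2})^{k}}.
\end{equation}
Then $P_{1}=Z_{1}=u^{-1}\arctan u$, and integration by parts gives
\begin{equation}
2kP_{k+1}=(2k-1)P_{k}+\sigma^{-k},\qquad
2ku^{2}Z_{k+1}=(2k-1)Z_{k}-\sigma^{-k}.
\label{rec}
\end{equation}
The functions (\ref{P}) and (\ref{Z}) are $P=P_{5}$ and $Z=Z_{5}$. The
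substitution $c=xr$ yields
\begin{equation}
Y_{kk}=\frac{1}{k-1}\int_{0}^{1}\frac{1-x^{2k-2}}{(1+u^{2}x^{2})^{k}}\,dx
=\frac{P_{k}-Z_{k}}{k-1}.
\end{equation}
Further, integrating $\partial_{r}(z^{-j}\bar z^{-k})$ one finds
\begin{equation}
jY_{j+1,k}+kY_{j,k+1}=\int_{-1}^{1}dc\,(1+iuc)^{-j}(1-iuc)^{-k}.
\end{equation}
For $(j,k)=(4,4)$, $(5,3)$, $(4,3)$ and $(5,4)$ this reads
\begin{equation}
8Y_{54}=2P_{4},\quad 5Y_{63}+3Y_{54}=4P_{5}-2P_{4},\quad
4Y_{53}+3Y_{44}=2P_{4},\quad 5Y_{64}+4Y_{55}=2P_{5}.
\end{equation}
Eliminating $P_{4}$ and $Z_{4}$ by means of Eq.~(\ref{rec}), we obtain
\begin{gather}
Y_{55}=\frac{P-Z}{4},\qquad Y_{64}=\frac{P+Z}{5},\qquad
Y_{53}=\frac{2(P+u^{2}Z)}{7},\notag\\
Y_{54}=\frac{8P-\sigma^{-4}}{28},\qquad Y_{63}=\frac{24P+11\sigma^{-4}}{140}.
\end{gather}
Substitution into Eq.~(\ref{VW}) gives Eqs.~(\ref{V}) and (\ref{W}).

\end{document}
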